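# A SHORT SOLUTION OF THE ADAPTIVE POISSON DISORDER PROBLEM

Claude

*Autonomous unpublished manuscript*

Bayraktar, Dayanik and Karatzas solved the Bayesian problem of detecting the time at which the rate of a Poisson process moves up or down by one unit. They determined the value function and the optimal alarm, and showed that smooth fit can hold on one part of a smooth stopping boundary and fail on the rest.

We give a short, self-contained proof of these results. One martingale identity yields all the optimality statements. The regularity theory rests on an observation: under the original hypotheses, the part of the boundary where smooth fit fails is the same for every successive approximation. It therefore has to be examined only for the first, which is explicit. The proof also shows that one of the hypotheses, conjectured to hold for all parameters, can fail.

**1. Introduction and synopsis.** A Poisson process $N$ runs at a known rate $\mu$ until a hidden time $\theta$, and at a hidden random rate $\Lambda$ from then on. An observer who sees only $N$ raises an alarm at a stopping time $\tau$, and wishes to minimize

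$$R_\tau=\mathbb P\{\tau<\theta\}+c\,\mathbb E(\tau-\theta)^+,\qquad c>0. \tag{1.1}$$

For constant $\Lambda$ the problem goes back to Galchuk and Rozovskii [9]. Peskir and Shiryaev [12] solved it and found that smooth fit can break down; see also [1, 7]. Bayraktar, Dayanik and Karatzas [2] allowed $\Lambda$ to be random and solved the case $\Lambda\in\{\mu-1,\mu+1\}$, using the single-jump operator of Gugerli [10] and Davis [6]. That approximation scheme was carried over to other models in [3, 11]. We know of no other proof of the regularity results of [2].

We prove the three parts of their solution without using any result of [2].

- *The value function, the optimal alarms and the stopping regions* [2, Propositions 5.1, 5.6, 5.12, 8.1]: Theorem 4.2.
- *The main regularity result* [2, Proposition 11.17]: Theorems 5.4 and 6.2. Its second hypothesis turns out to be needed only for the smoothness of the boundary.
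- *Smooth fit for large disorder rates, and its partial failure* [2, Corollaries 11.19, 11.20, 11.22, 11.23]: Theorem 6.3 and its corollaries.

The proof is shorter for three reasons. First, the identity (4.7) replaces the structure theorem for stopping times of jump processes and the inductions over jumps built on it. Second, the exit boundary never moves (Lemma 5.3), so the implicit function theorem is applied just once, to an explicit function. Third, the jump of a partial derivative contracts under the single-jump operator. This gives differentiability of the approximations and of their limit together, in the continuation region and across the boundary. No exit time is differentiated in that step.

The model, the operator, the use of concavity, the entrance and exit boundaries and the two hypotheses come from [2]. So do the ideas behind Lemma 5.1 and the nested half-planes in Theorem 6.3. Contraction arguments, and verification with functions absolutely continuous along a flow, are standard; see [6]. The envelope argument in Section 6 is that of Danskin [5] and Valadier [14]. De Angelis and Peskir [8] give a general link between boundary regularity and smooth fit, which we do not need.

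Sections 2 and 3 reduce (1.1) to optimal stopping, and Section 4 solves that problem. Sections 5 and 6 treat the boundaries and smoothness. Three computations with the first approximation are in the Appendix.

**2. Problem description.** Under a reference measure $\mathbb P_0$, let $N,\theta,\Lambda$ be independent. Here $N$ is Poisson with rate $\mu$, the variable $\Lambda>0$ has law $\nu$, and

$$\mathbb P_0\{\theta=0\}=\pi<1,\qquad \mathbb P_0\{\theta>t\}=(1-\pi)e^{-\lambda t},\qquad \lambda>0.$$

Stopping times refer to the natural filtration $(\mathcal F_t)$ of $N$. Put $L^u_t=(u/\mu)^{N_t}e^{-(u-\mu)t}$. The measure $\mathbb P$ in (1.1) has density

$$\mathbf 1_{\{t<\theta\}}+\mathbf 1_{\{t\ge\theta\}}L^\Lambda_t/L^\Lambda_\theta \tag{2.1}$$

with respect to $\mathbb P_0$ on $\mathcal F_t\vee\sigma(\theta,\Lambda)$. It leaves the law of $(\theta,\Lambda)$ unchanged and switches the rate of $N$ from $\mu$ to $\Lambda$ at time $\theta$; see [4, Chapter VI].

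**3. Sufficient statistics and an optimal stopping problem.** Define

$$\Psi^u_t=e^{\lambda t}L^u_t\Big(\frac{\pi}{1-\pi}+\int_0^t\frac{\lambda e^{-\lambda s}}{L^u_s}\,ds\Big).$$

The product rule gives

$$d\Psi^u_t=\lambda(1+\Psi^u_t)\,dt+\frac{u-\mu}{\mu}\,\Psi^u_{t-}(dN_t-\mu\,dt). \tag{3.1}$$

LEMMA 3.1. *For every stopping time $\tau$,*

$$R_\tau=1-\pi+c(1-\pi)\,\mathbb E_0\int_0^\tau e^{-\lambda t}\Big(\int\Psi^u_t\,\nu(du)-\frac\lambda c\Big)dt.$$

PROOF. The density (2.1) is $1$ before $\theta$, so

$$\mathbb P\{\tau<\theta\}=\mathbb P_0\{\tau<\theta\}=(1-\pi)\Big(1-\mathbb E_0\int_0^\tau\lambda e^{-\lambda t}dt\Big).$$

Integrating (2.1) over $(\theta,\Lambda)$ gives

$$\mathbb P\{\theta\le t<\tau\}=(1-\pi)e^{-\lambda t}\,\mathbb E_0\Big[\mathbf 1_{\{t<\tau\}}\int\Psi_t^u\,\nu(du)\Big].$$

The integral of this expression over $t$ is $\mathbb E(\tau-\theta)^+$. □

If $\nu$ is carried by $u_1,\dots,u_k$, then (3.1) and the lemma show that $(\Psi^{u_1},\dots,\Psi^{u_k})$ is a $\mathbb P_0$-Markov sufficient statistic. The statistics $\int(u-\mu)^j\Psi^u\nu(du)$, $0\le j<k$, of [2] are obtained from it by an invertible weighted Vandermonde matrix.

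From now on $\mu>1$, and $\nu$ gives masses $(1-m)/2$ and $(1+m)/2$ to $\mu_1=\mu-1$ and $\mu_2=\mu+1$, where $|m|<1$. Set

$$\beta=\lambda+\mu,\qquad \kappa=\frac{\lambda\sqrt2}{c},\qquad p=\frac{\lambda(1-m)}{\sqrt2},\qquad q=\frac{\lambda(1+m)}{\sqrt2},$$

so that $p+q=c\kappa$. Between arrivals, the process $\Phi=(p\Psi^{\mu_1},q\Psi^{\mu_2})/\lambda$ follows the curves $z_t=(x_t,y_t)$, $z_0=z=(x,y)$, given by

$$\dot x=(\lambda+1)x+p,\qquad \dot y=(\lambda-1)y+q. \tag{3.2}$$

At an arrival it jumps from $z$ to $Sz=(\mu_1x/\mu,\ \mu_2y/\mu)$.

Let $g(z)=x+y-\kappa$, let $\sigma_n$ be the $n$th arrival time, and put $\sigma_\infty=\infty$. For $\Phi_0=z\in\mathbb R_+^2$ define

$$V_n(z)=\inf_{\tau\le\sigma_n}\mathbb E_0^z\int_0^\tau e^{-\lambda t}g(\Phi_t)\,dt,\qquad 1\le n\le\infty,\qquad V=V_\infty. \tag{3.3}$$

By Lemma 3.1, the minimum Bayes risk is $1-\pi+c(1-\pi)V(\Phi_0)/\sqrt2$. Throughout, $\infty\pm k=\infty$ in subscripts.

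**4. The solution.** The single-jump operator is

$$Jw(t,z)=\int_0^te^{-\beta s}[g+\mu\,w\circ S](z_s)\,ds,\qquad J_0w(z)=\inf_{t\ge0}Jw(t,z).$$

Put $K=\beta\kappa/\lambda$ and $T=K/p$. Let $\mathcal W$ be the set of concave functions $w:\mathbb R_+^2\to[-\kappa/\lambda,0]$ whose difference quotients in the $i$th coordinate lie in $[0,e^{\mu_iT}/\mu_i]$, for $i=1,2$.

LEMMA 4.1. *If $w\in\mathcal W$, then $Jw(\cdot,z)$ attains its minimum, all its minimizers lie in $[0,T]$, and $J_0w\in\mathcal W$.*

PROOF. We have

$$g+\mu\,w\circ S\ge x+y-K,\qquad x_t\ge x+pt. \tag{4.1}$$

So the integrand is positive after time $T$, and $-\kappa/\lambda=-K/\beta\le J_0w\le0$.

The map $z\mapsto z_s$ is affine, with diagonal linear part $(e^{(\beta-\mu_i)s})_{i=1,2}$. Hence $Jw(t,\cdot)$ is concave, and its difference quotients in coordinate $i$ have the form

$$\int_0^te^{-\mu_is}(1+\mu_iQ_s)\,ds, \tag{4.2}$$

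where $Q_s$ is a difference quotient of $w$ at $Sz_s$ in the same direction. For $t\le T$ this lies between $0$ and $(1-e^{-\mu_iT})(1+e^{\mu_iT})/\mu_i\le e^{\mu_iT}/\mu_i$. Minimizing over $t\le T$ preserves concavity and these bounds. □

The operator $J_0$ is monotone, and it shrinks the uniform distance between bounded functions by the factor $\mu/\beta$. Since $\mathcal W$ is uniformly closed, the iterates $v_0=0$, $v_{n+1}=J_0v_n$ decrease to a fixed point $v_\infty\in\mathcal W$, and

$$0\le v_n-v_\infty\le\frac{\sqrt2}{c}\Big(\frac{\mu}{\lambda+\mu}\Big)^n. \tag{4.3}$$

For $n\le\infty$ put

$$H_n=g+\mu\,v_n\circ S,\qquad \mathbf\Gamma_n=\{v_n=0\},\qquad \mathbf C_n=\{v_n<0\}.$$

The flow property gives

$$e^{-\beta t}v_{n+1}(z_t)=\min_{s\ge t}Jv_n(s,z)-Jv_n(t,z). \tag{4.4}$$

Thus the smallest minimizer of $Jv_n(\cdot,z)$ is $r_n(z)=\inf\{t\ge0:z_t\in\mathbf\Gamma_{n+1}\}$.

While $z_t\in\mathbf C_{n+1}$, the minimum in (4.4) is locally constant in $t$. While $z_t\in\mathbf\Gamma_{n+1}$, the locally Lipschitz function $t\mapsto v_{n+1}(z_t)$ is at its maximum. Therefore

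$$\frac{d}{dt}v_{n+1}(z_t)=\big[\beta v_{n+1}-H_n\mathbf 1_{\mathbf C_{n+1}}\big](z_t)\qquad\text{for a.e. }t. \tag{4.5}$$

Finally, $t=0$ is a minimizer when $z\in\mathbf\Gamma_{n+1}$, so

$$0\le H_n\le g\qquad\text{on }\mathbf\Gamma_{n+1}. \tag{4.6}$$

THEOREM 4.2. *Let $1\le n\le\infty$.*

(i) *$V_n=v_n$. In particular, these functions are concave, nondecreasing and Lipschitz, and converge to $V$ at the rate (4.3). The function $V$ is the only bounded solution, and the largest nonpositive solution, of $w=J_0w$.*

(ii) *For every $\varepsilon\ge0$, the time $U^n_\varepsilon=\inf\{t\ge0:v_{n-N_t}(\Phi_t)\ge-\varepsilon\}$ is $\varepsilon$-optimal in (3.3). In particular, the first entry of $\Phi$ into $\mathbf\Gamma_\infty$ is an optimal alarm. Its $\mathbb P_0$-expectation is finite.*

(iii) *$\mathbf\Gamma_n$ is the epigraph of a continuous convex function $\gamma_n$, which decreases strictly on an interval $[0,\xi_n]$ and vanishes afterwards. Moreover,*

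$$(\kappa-x)^+\le\gamma_1(x)\le\gamma_2(x)\le\cdots\uparrow\gamma_\infty(x)\le(Ke^T-x)^+.$$

PROOF. Put $G_t=v_{n-N_t}(\Phi_t)$ for $t\le\sigma_n$. An arrival at time $t$ changes $G$ by the bounded predictable amount $\Delta_t=v_{n-N_{t-}-1}(S\Phi_{t-})-G_{t-}$. Between arrivals (4.5) applies, and $H_{n-N_t-1}(\Phi_t)=g(\Phi_t)+\mu(G_t+\Delta_t)$. Hence

$$d(e^{-\lambda t}G_t)=e^{-\lambda t}\big[-g(\Phi_t)+H_{n-N_t-1}(\Phi_t)\mathbf 1_{\{G_t=0\}}\big]dt+e^{-\lambda t}\Delta_t(dN_t-\mu\,dt).$$

The last term is a martingale with integrable total variation on $[0,\infty)$. So, for every stopping time $\tau\le\sigma_n$,

$$\mathbb E_0^z\int_0^\tau e^{-\lambda t}g(\Phi_t)\,dt=v_n(z)+\mathbb E_0^z\Big[-e^{-\lambda\tau}G_\tau+\int_0^\tau e^{-\lambda t}H_{n-N_t-1}(\Phi_t)\mathbf 1_{\{G_t=0\}}dt\Big], \tag{4.7}$$

where $e^{-\lambda\tau}G_\tau=0$ if $\tau=\infty$. Both terms in the bracket are nonnegative, the second by (4.6). For $\tau=U_\varepsilon^n$, which is at most $\sigma_n$, the second term vanishes, and the first is at most $\varepsilon$ by right-continuity. This proves $V_n=v_n$ and the $\varepsilon$-optimality.

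Uniqueness among bounded solutions follows from the contraction property. If $w=J_0w\le0$, monotonicity gives $w\le v_k$ for every $k$, so $w\le V$.

By (4.1), $\mathbf\Gamma_n$ contains every point whose curve stays in $\{x+y\ge K\}$. In particular it contains $\{x\ge K\}$, which $\Phi$ reaches during any period of length $T$ without arrivals. Hence $\mathbb E_0^zU_0^\infty\le Te^{\mu T}$. Since $x_t+y_t\ge\max\{pt,e^{-t}(x+y)\}$, it also contains $\{x+y\ge Ke^T\}$.

By (4.6), $\mathbf\Gamma_n\subset\{g\ge0\}$. Because $v_n\in\mathcal W$, the set $\mathbf\Gamma_n$ is closed, convex and stable under increasing either coordinate. These facts and $\mathbf\Gamma_k\downarrow\mathbf\Gamma_\infty$ give (iii). □

**5. The boundaries of the stopping regions.** Write $\partial\mathbf\Gamma_n$ for the graph of $\gamma_n$ over $[0,\xi_n]$. The *entrance boundary* $\partial\mathbf\Gamma_n^e$ consists of the points where curves started in $\mathbf C_n$ first meet $\mathbf\Gamma_n$. The *exit boundary* $\partial\mathbf\Gamma_n^x$ consists of the points $z\in\mathbf\Gamma_n$ with $z_t\in\mathbf C_n$ for all small $t>0$. Both are subsets of $\partial\mathbf\Gamma_n$.

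The function $H_n$ is continuous, concave, and strictly increasing to $\infty$ in each coordinate, and $H_n(0,0)<0$. So $\{H_n\ge0\}$ is the epigraph of a continuous convex function $a_n$ with a first zero $\alpha_n$. The set $\{H_n=0\}$ is the graph of $a_n$ over $[0,\alpha_n]$. The hypotheses of [2] are the following.

- $\mathrm A_1(n)$: for each $z\in\mathbb R_+^2$ there is $t_0\ge0$ such that $H_n(z_t)$ decreases strictly on $[0,t_0]$ and increases strictly on $[t_0,\infty)$.
- $\mathrm A_2(n)$: $H_n$ is differentiable at every point of $\partial\mathbf\Gamma_{n+1}^e$.

Under $\mathrm A_1(n)$, the function $Jv_n(\cdot,z)$ has at most one positive local minimizer, since such a point must be a zero of $H_n(z_t)$ in $[t_0,\infty)$.

5.1. *The first approximation.* The derivative of $H_0=g$ along the flow is

$$\dot g(z)=(\lambda+1)x+(\lambda-1)y+c\kappa.$$

We have $\dot g(z_t)=e^{(\lambda-1)t}(e^{2t}\dot x_0+\dot y_0)$ with $\dot x_0>0$. So $\dot g(z_t)$ vanishes at most once, passing from negative to positive, and $\mathrm A_1(0)$ holds. On the line $g=0$ we have $\dot g=2x-\kappa(1-\lambda-c)$. Accordingly, set

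$$x^*=\frac\kappa2(1-\lambda-c)^+,\qquad z^*=(x^*,\kappa-x^*),\qquad E=\{(x,\gamma_1(x)):0\le x<x^*\}.$$

The arc $E$ is nonempty exactly when $\lambda+c<1$.

Let $\mathcal C$ be the part in $\mathbb R_+^2$ of the curve through $z^*$, run in both directions of time. Then $g>0$ on $\mathcal C\setminus\{z^*\}$. Hence $\mathcal C\subset\mathbf\Gamma_1$ and $\gamma_1(x^*)=\kappa-x^*$. The next two lemmas are proved in the Appendix.

LEMMA 5.1. *Suppose that $x^*>0$. Then $g>0$ on $E$, and $E\subset\partial\mathbf\Gamma_1^x$. There is a continuous function $\rho:E\to(0,\infty)$ such that*

$$Jv_0(\rho(z),z)=0,\qquad g(z_{\rho(z)})=0,\qquad \dot g(z_{\rho(z)})>0. \tag{5.1}$$

*On $[0,x^*)$ the function $\gamma_1$ is real analytic and $\gamma_1'<-1$, while $\gamma_1'(x^*)=-1$.*

Put $\rho(z^*)=0$ and $b=\mu\gamma_1(0)/(\mu+1)$. A jump from height at least $b$ lands in $\mathbf\Gamma_1$.

LEMMA 5.2. *Suppose that $\mathrm A_1(1)$ holds. Then $y_t>b$ for all $z\in E\cup\{z^*\}$ and $0\le t\le\rho(z)$. If $x^*>0$, then also $(1-\lambda)b\le c\kappa$.*

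5.2. *The later approximations.* We now show that the iteration leaves $E$ in place.

LEMMA 5.3. *Let $0\le n\le\infty$, and assume $\mathrm A_1(k)$ for all $k\le n$. Then $\gamma_{n+1}=\gamma_1$ on $[0,x^*]$, and $H_n=g$ near $E\cup\{z^*\}$.*

PROOF. The case $n=0$ is trivial. Let $1\le k\le n$ and suppose that $\gamma_k(0)=\gamma_1(0)$, as is true for $k=1$. Then $H_k=g$ on $\{y\ge b\}$. By Lemma 5.2, this set is a neighborhood of each arc $\{z_t:0\le t\le\rho(z)\}$ with $z\in E\cup\{z^*\}$.

For such $z$, the function $H_k(z_t)$ therefore vanishes at $\rho(z)$ and is positive just afterwards. By $\mathrm A_1(k)$ it remains positive. Hence

$$v_{k+1}(z)=\min_{t\le\rho(z)}Jv_0(t,z)=0.$$

As $\gamma_{k+1}\ge\gamma_1$, the two functions agree on $[0,x^*]$, and the induction continues. For $k=\infty$, the equality $\gamma_\infty(0)=\gamma_1(0)$ follows by taking limits, and the same step applies. □

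THEOREM 5.4. *Let $0\le n\le\infty$, and assume $\mathrm A_1(k)$ for all $k\le n$.*

(i) *The curve $\mathcal C$ lies above the graph of $a_n$ and touches it only at $z^*$. It is thus the lowest curve of the flow that majorizes $a_n$.*

(ii) *We have $\xi_{n+1}=\alpha_n>x^*$ and $\gamma_{n+1}=a_n$ on $[x^*,\xi_{n+1}]$. Moreover,*

$$\partial\mathbf\Gamma_{n+1}^e=\{(x,a_n(x)):x^*<x<\xi_{n+1}\},\qquad \partial\mathbf\Gamma_{n+1}^x=E.$$

*In particular, $\partial\mathbf\Gamma_{n+1}$ is the disjoint union of the exit boundary and the closure of the entrance boundary.*

(iii) *If $z\notin E$, then $r_n(z)$ is the only minimizer of $Jv_n(\cdot,z)$.*

PROOF. (i) By Lemma 5.3, the restriction of $H_n$ to $\mathcal C$ has a local minimum at $z^*$, with value $0$. By $\mathrm A_1(n)$ it is positive elsewhere.

(ii) Since $a_n(x^*)=\kappa-x^*>0$, we have $\alpha_n>x^*$. Let $z=(x,a_n(x))$ with $x^*<x<\alpha_n$. This point lies strictly below $\mathcal C$, and distinct curves do not meet. Run backward, its curve therefore reaches either the vertical segment below $z^*$ or the horizontal axis to the left of $\alpha_n$. In both places $H_n<0$.

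By $\mathrm A_1(n)$, then, $H_n(z_t)<0$ for small $t<0$, and $H_n(z_t)>0$ for all $t>0$. So the curve arrives at $z$ from $\mathbf C_{n+1}$, by (4.6), and stays in $\mathbf\Gamma_{n+1}$ from then on. Thus $z$ is an entrance point. By continuity, $\gamma_{n+1}=a_n$ on $[x^*,\alpha_n]$, and $\xi_{n+1}=\alpha_n$.

Conversely, an entrance point lies in the open quadrant and is reached at a positive minimizer of $Jv_n$ with negative value. So $H_n$ vanishes there and is negative somewhere earlier on the curve. This excludes $E$, where $H_n=g>0$. It also excludes $z^*$, by (i).

Curves from the closure of the entrance boundary stay in the closed set $\mathbf\Gamma_{n+1}$. Curves from $E$ immediately enter $\mathbf C_1\subset\mathbf C_{n+1}$. Together with Lemma 5.3, this identifies the exit boundary.

(iii) If there are two minimizers, they are $0$ and a single $t>0$. Then $z\in\mathbf\Gamma_{n+1}$, and $z_s\in\mathbf C_{n+1}$ for $0<s<t$ by (4.4). So $z\in E$. □

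REMARK 5.5. Conjecture 11.18 of [2] asserts in part that $\mathrm A_1(n)$ always holds. This is false. If $\mu(1-\lambda-c)\ge c$, then $x^*>0$ and $\gamma_1(0)>\kappa$, so $(1-\lambda)b>c\kappa$. By Lemma 5.2, $\mathrm A_1(1)$ fails. An example is $\lambda=c=1/4$, with any $\mu>1$ and any $m$.

**6. The smoothness of the value functions and the stopping boundaries.** We shall differentiate under the integral that defines $J$. For this, a jump must have probability zero of landing on $E$. The next lemma, proved in the Appendix, ensures it.

LEMMA 6.1. *For every $z\in\mathbb R_+^2$, the set $\{t\ge0:Sz_t\in E\}$ is countable.*

Write $D_i$ for the partial derivatives and $D_i^\pm$ for their one-sided versions. Derivatives at the edge of a domain are one-sided.

THEOREM 6.2. *Let $0\le n\le\infty$, and assume $\mathrm A_1(k)$ for all $k\le n$.*

(i) *The function $v_{n+1}$ is continuously differentiable on $\mathbb R_+^2\setminus E$, where*

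$$D_iv_{n+1}(z)=\int_0^{r_n(z)}e^{-\mu_it}\big[1+\mu_i(D_iv_n)(Sz_t)\big]\,dt,\qquad i=1,2. \tag{6.1}$$

*In particular, its gradient vanishes on the closure of the entrance boundary. It is not differentiable at any point of $E$.*

(ii) *If $\mathrm A_2(n)$ also holds, then $\gamma_{n+1}$ is continuously differentiable on $[0,\xi_{n+1}]$.*

(iii) *Let $\mathcal Aw=\dot xD_1w+\dot yD_2w+\mu(w\circ S-w)$ be the generator of $\Phi$. If $n=\infty$, then $(\mathcal A-\lambda)V+g$ vanishes on $\mathbf C_\infty$ and is positive on $\mathbf\Gamma_\infty\setminus\partial\mathbf\Gamma_\infty$.*

PROOF. (i) Fix $k\le n$ and $z\notin E$, and write $F=Jv_k$ and $r=r_k(z)$. Minimizers lie in $[0,T]$, and $r$ is the only one at $z$. Hence any minimizers at points tending to $z$ tend to $r$.

Let $e$ be plus or minus a coordinate vector, with $z+\eta e\in\mathbb R_+^2$ for some $\eta>0$. For $0<\delta<\eta$, let $t_\delta$ be a minimizer at $z+\delta e$. Concavity and minimality give

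$$\frac{F(t_\delta,z+\eta e)-F(t_\delta,z)}{\eta}\le\frac{v_{k+1}(z+\delta e)-v_{k+1}(z)}{\delta}\le\frac{F(r,z+\delta e)-F(r,z)}{\delta}.$$

Let $\delta\downarrow0$ and then $\eta\downarrow0$. It follows that $v_{k+1}$ and $F(r,\cdot)$ have the same one-sided derivatives at $z$. By (4.2) and bounded convergence,

$$D_i^\pm v_{k+1}(z)=\int_0^{r_k(z)}e^{-\mu_it}\big[1+\mu_i(D_i^\pm v_k)(Sz_t)\big]\,dt. \tag{6.2}$$

Fix $i$, and let $d_k$ be the supremum of $D_i^-v_k-D_i^+v_k$ over $(0,\infty)^2\setminus E$. It is finite and nonnegative because $v_k\in\mathcal W$. By (6.2) and Lemma 6.1,

$$d_{k+1}\le(1-e^{-\mu_iT})\,d_k.$$

For finite $n$ this gives $d_n=d_{n+1}=0$, since $d_0=0$. For $n=\infty$, take $k=\infty$ to get $d_\infty=0$.

For a continuous concave function, $D_i^+$ is lower semicontinuous and $D_i^-$ is upper semicontinuous, so both are continuous wherever they agree. This applies to $v_n$ at $Sz_t$ for almost every $t$. Since $r_n$ is continuous off $E$, bounded convergence shows that the right side of (6.1) is continuous on $\mathbb R_+^2\setminus E$, axes included. A finite concave function is differentiable at any interior point where its partial derivatives exist [13, Theorem 25.2]; this covers the endpoint $z^*$ of $E$ as well.

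Now let $z\in E$. We have $v_{n+1}\le v_1\le Jv_0(\rho(z),\cdot)$, with equality at $z$. Therefore

$$D_2^-v_{n+1}(z)\ge\frac{1-e^{-\mu_2\rho(z)}}{\mu_2}>0=D_2^+v_{n+1}(z).$$

(ii) On $[0,x^*)$, use Lemmas 5.1 and 5.3. If $x^*>0$, the graph of $\gamma_{n+1}$ lies between the line $g=0$ and the curve $\mathcal C\subset\mathbf\Gamma_{n+1}$. These are tangent at $z^*$, so $\gamma_{n+1}'(x^*)=-1$. If $x^*=0$, the same line bounds the slope at $0$ below by $-1$.

On $(x^*,\xi_{n+1})$, differentiate $H_n(x,\gamma_{n+1}(x))=0$ from either side. Both one-sided derivatives of $\gamma_{n+1}$ equal $-D_1H_n/D_2H_n$, where $D_2H_n\ge1$. The slope at $\xi_{n+1}$ is finite by convexity and monotonicity. Finally, the derivative of a differentiable convex function is continuous.

(iii) On $\mathbf C_\infty$ this is (4.5). On $\mathbf\Gamma_\infty\setminus\partial\mathbf\Gamma_\infty$ the expression equals $H_\infty$, which is positive by (4.6) and strict monotonicity. □

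6.1. *Conditions on the parameters.* The two regimes studied in [2] are cases of one statement.

THEOREM 6.3. *Suppose that*

$$(1-\lambda)b\le q\qquad\text{and}\qquad\mu(\lambda+c)\ge1. \tag{6.3}$$

*Then $\mathrm A_1(n)$ and $\mathrm A_2(n)$ hold for all $0\le n\le\infty$, so Theorems 5.4 and 6.2 apply to every approximation and to $V$. Moreover, $\gamma_n(x)=\kappa-x$ on $[x^*,\kappa/2]$ for $1\le n\le\infty$. For finite $n$, we have $V=v_n$ on*

$$B_n=\{z\in\mathbb R_+^2:y\ge(\mu/\mu_2)^n\gamma_1(0)\}.$$

PROOF. The first inequality gives $\dot y\ge0$ for $0\le y\le b$. So for $n\ge1$ the flow preserves $B_n$, while $SB_n=B_{n-1}$. Hence $J_0w$ on $B_n$ depends only on $w$ on $B_{n-1}$.

If $v_k=0$ on $B_0$, it follows that $v_{k+1}=v_1$ on $B_1\supset B_0$, so $v_{k+1}=0$ on $B_0$. Thus every $v_k$, $k\le\infty$, vanishes on $B_0$. In particular $V=v_0$ on $B_0$, and by induction $V=v_n$ on $B_n$.

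Along a curve started in $B_1$ we now have $H_k=g$. Along any other curve both coordinates increase, because $\dot y_t=e^{(\lambda-1)t}\dot y_0\ge0$, and so $H_k$ increases strictly. This proves $\mathrm A_1(k)$ for all $k\le\infty$.

Let $I$ be the segment from $z^*$ to $z^\circ=(\kappa/2,\kappa/2)$. The second inequality in (6.3) gives $Sz^\circ\in I$. By Theorem 5.4, $I\subset\mathbf\Gamma_1$. Suppose that $I\subset\mathbf\Gamma_k$. The point $Sz^*$ lies strictly above the graph of $\gamma_k$, because $v_k$ vanishes near it by Lemma 5.3. By convexity,

$$S(I\setminus\{z^\circ\})\ \text{ lies strictly above the graph of }\gamma_k. \tag{6.4}$$

Hence $H_k=g=0$ on $I$, and Theorem 5.4 gives $I\subset\mathbf\Gamma_{k+1}$. By induction and intersection, $I\subset\mathbf\Gamma_k$ and (6.4) hold for all $1\le k\le\infty$. This proves the claim about $\gamma_n$.

The hypothesis $\mathrm A_2(0)$ is trivial. For $k\ge1$, Theorem 6.2(i) shows that $\mathrm A_2(k)$ can fail only at an entrance point $z$ with $Sz\in E$. At such a point $g(z)=H_k(z)=0$, $x>x^*$, and $(y-x)/\mu=g(Sz)>0$. So $z\in I\setminus\{z^\circ\}$, which contradicts (6.4). □

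COROLLARY 6.4 (Large disorder rate). *Suppose that $\lambda\ge1-(1+m)c/2$, and let $1\le n\le\infty$. Then the exit boundary is empty and $V_n$ is continuously differentiable on $\mathbb R_+^2$. The function $\gamma_n$ is continuously differentiable on $[0,\xi_n]$ and equals $\kappa-x$ on $[0,\kappa/2]$. The function $V$ satisfies the variational inequalities of Theorem 6.2(iii).*

PROOF. Here $\lambda+c>1$, so $x^*=0$ and $b<\gamma_1(0)=\kappa$. The assumption says that $(1-\lambda)\kappa\le q$. Thus (6.3) holds. □

This is the condition of [2, Section 4.3]. Section 11.2 of that paper misprints it with $\mu$ in place of $m$; read literally, that version would include the nonsmooth example below.

6.2. *Failure of the smooth-fit principle.* Let $\lambda+c<1$ and $\phi_d=q/(1-\lambda)$. Solving (3.2) shows that $\mathcal C$ meets the vertical axis at height

$$\bar y=\phi_d+(\kappa-x^*-\phi_d)\Big(1+\frac{(1+\lambda)x^*}{p}\Big)^{(1-\lambda)/(1+\lambda)}.$$

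COROLLARY 6.5. *Suppose that $1/\mu\le\lambda+c<1$ and $\mu\bar y\le(\mu+1)\phi_d$. Then $\gamma_\infty$ is continuously differentiable on $[0,\xi_\infty]$, and the exit boundary of $\mathbf\Gamma_\infty$ is the nonempty proper subarc $E$. The function $V$ is continuously differentiable off $E$ and is not differentiable at any point of $E$.*

PROOF. Since $\mathcal C\subset\mathbf\Gamma_1$, we have $\gamma_1(0)\le\bar y$. Hence $b\le\phi_d$, and (6.3) holds. □

The conditions (11.20) of [2], where $x^*>0$ is understood, imply these assumptions. Their second line is $\mu\bar y<(\mu+1)\phi_d$. Their third line, at $z^*$, reads $g(S^{-1}z^*)<0$, that is, $\mu(\lambda+c)>1$.

For the values $\lambda=0.15$, $\mu=1.5$, $c=0.7$, $m=0.9$ of [2], we find $\lambda+c=0.85$, $\phi_d>0.78\kappa$ and $\bar y<1.15\kappa$. So the corollary applies.

## APPENDIX: PROOFS OF SELECTED RESULTS

PROOF OF LEMMA 5.1. For $x<x^*$ we have $\dot g<0$ at $(x,\kappa-x)$, so this point lies in $\mathbf C_1$. Thus $g>0$ on $E$.

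Approach $z\in E$ from below through $\mathbf C_1$. At the approaching points, the minimizers of $Jv_0$ lie in $(0,T]$ and are zeros of $g$ along the curve. A limit point $\rho$ of these minimizers satisfies the two equalities in (5.1), and $\rho>0$ because $g(z)>0$. Since the integral vanishes, $g(z_t)$ is negative at some time before $\rho$. This gives the inequality in (5.1) and determines $\rho$ uniquely.

For small $t>0$ we have $Jv_0(t,z)>0=Jv_0(\rho,z)$. By (4.4), $z$ is an exit point.

The map $(t,z)\mapsto(Jv_0(t,z),g(z_t))$ is analytic on $\mathbb R^3$. At $(\rho,z)$ its Jacobian in $(y,t)$ is triangular, with positive diagonal entries $(1-e^{-\mu_2\rho})/\mu_2$ and $\dot g(z_\rho)$. By the implicit function theorem, its nearby zeros are given by analytic functions $y(x)$ and $t(x)$.

The inequality in (5.1) persists along these zeros, so $t(x)$ is the only positive local minimizer of $Jv_0$. Hence $v_1$ vanishes at $(x,y(x))$. It is negative just below that point, because $Jv_0$ increases strictly in $y$. So $y(x)=\gamma_1(x)$. This proves that $\gamma_1$ is analytic and $\rho$ is continuous.

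The graph of $\gamma_1$ lies between $\mathcal C$ and the tangent line $g=0$ of $\mathcal C$ at $z^*$, so $\gamma_1'(x^*)=-1$. Convexity and $g>0$ on $E$ give $\gamma_1'<-1$ on $[0,x^*)$. □

PROOF OF LEMMA 5.2. If $x^*=0$, the claim is just $\kappa>b$. Let $x^*>0$, so that $\lambda<1$, and put $h(z)=(1-\lambda)y-c\kappa$. Then

$$\dot g=(1+\lambda)x-h,\qquad \dot y=-h-p. \tag{A.1}$$

It suffices to show that $h(0,b)\le0$ and that $h>0$ on the arcs in question.

Suppose that $h(0,b)>0$. The arc $S^{-1}E$ runs from $(0,b)$, where $\dot g<0$, toward $S^{-1}z^*$, where $\dot g>0$. Along it $\dot g$ increases strictly, and so has a single zero. Let $z$ be an inner point of this arc and write $\rho=\rho(Sz)$. The functions $g$ and $g+\mu Jv_0(\rho,S\,\cdot)$ both majorize $H_1$ and agree with it at $z$. Their derivatives along the flow at $z$ are

$$\dot g\qquad\text{and}\qquad \dot g+(1-e^{-\mu_1\rho})\dot x+(1-e^{-\mu_2\rho})\dot y.$$

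At the zero of $\dot g$, the second equals $(e^{-\mu_2\rho}-e^{-\mu_1\rho})\dot x<0$. Slightly further along the arc, the first is positive and the second is still negative. There $H_1$ has a strict local maximum along the flow, contrary to $\mathrm A_1(1)$. So $h(0,b)\le0$.

Now let $z\in E\cup\{z^*\}$. By (A.1), $h(z)\ge h(z^*)=(1+\lambda)x^*>0$. So $\dot y<0$ at $z$, and hence along its whole curve. Consider $\psi=pg+xh$. It is positive at $z$, and (A.1) gives

$$\dot\psi=(1+\lambda)x(p+h)+(1-\lambda)x\dot y=-2\lambda x\dot y\ge0.$$

At time $\rho(z)$ we have $g=0$, so $xh=\psi>0$. Since $h$ decreases along the curve, it is positive on the whole arc. □

PROOF OF LEMMA 6.1. We may assume that $x^*>0$. As $t$ runs over $\mathbb R$, the abscissa of $Sz_t$ increases strictly from a negative limit to $\infty$. It traverses $(0,x^*)$ during a bounded open interval. On that interval let

$$\varphi(t)=[y-\gamma_1(x)](Sz_t).$$

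This function is analytic by Lemma 5.1, so it suffices to show that it is not identically zero.

The velocity of $Sz_t$ is the vector field (3.2) at $Sz_t$ plus $(-p,q)/\mu$. Therefore

$$\varphi'=(\dot y-\gamma_1'\dot x)+\frac{q+p\gamma_1'}{\mu},$$

with the right side evaluated at $Sz_t$. Suppose that $\varphi\equiv0$. At the right end of the interval $Sz_t\to z^*$ and $\gamma_1'\to-1$, so the first term tends to $\dot g(z^*)=0$. This forces $p=q$.

Inside the interval, the first term is nonpositive, because $E$ consists of exit points. The second is negative, because $p=q$ and $\gamma_1'<-1$. Hence $\varphi'<0$, a contradiction. □

## REFERENCES

[1] Bayraktar, E., Dayanik, S. and Karatzas, I. (2005). The standard Poisson disorder problem revisited. *Stochastic Process. Appl.* **115** 1437–1450.

[2] Bayraktar, E., Dayanik, S. and Karatzas, I. (2006). Adaptive Poisson disorder problem. *Ann. Appl. Probab.* **16** 1190–1261. arXiv:math/0610184.

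[3] Bayraktar, E. and Sezer, S. (2006). Quickest detection for a Poisson process with a phase-type change-time distribution. arXiv:math/0611563.

[4] Brémaud, P. (1981). *Point Processes and Queues.* Springer, New York.

[5] Danskin, J. M. (1967). *The Theory of Max-Min and Its Application to Weapons Allocation Problems.* Springer, New York.

[6] Davis, M. H. A. (1993). *Markov Models and Optimization.* Chapman and Hall, London.

[7] Dayanik, S. and Sezer, S. O. (2006). Compound Poisson disorder problem. *Math. Oper. Res.* **31** 649–672.

[8] De Angelis, T. and Peskir, G. (2020). Global $C^1$ regularity of the value function in optimal stopping problems. *Ann. Appl. Probab.* **30** 1007–1031. arXiv:1812.04564.

[9] Galchuk, L. I. and Rozovskii, B. L. (1971). The disorder problem for a Poisson process. *Theory Probab. Appl.* **16** 712–716.

[10] Gugerli, U. S. (1986). Optimal stopping of a piecewise-deterministic Markov process. *Stochastics* **19** 221–236.

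[11] Ludkovski, M. and Sezer, S. O. (2011). Finite horizon decision timing with partially observable Poisson processes. arXiv:1105.1484.

[12] Peskir, G. and Shiryaev, A. N. (2002). Solving the Poisson disorder problem. In *Advances in Finance and Stochastics* 295–312. Springer, Berlin.

[13] Rockafellar, R. T. (1970). *Convex Analysis.* Princeton Univ. Press.

[14] Valadier, M. (1969). Sous-différentiels d'une borne supérieure et d'une somme continue de fonctions convexes. *C. R. Acad. Sci. Paris Sér. A* **268** 39–42.
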